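\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\ct}{{\mathcal T}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\cy}{{\mathcal Y}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\br}{{\mathbb R}}
\newcommand{\bn}{{\mathbb N}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\subc}{\underline{\delta}}
\newcommand{\supc}{\overline{\delta}}
\newcommand{\subd}{\underline{d}}
\newcommand{\supd}{\overline{d}}
\newcommand{\subN}{\underline{N}}
\newcommand{\supN}{\overline{N}}
\newcommand{\B}{\overline{B}}
\newcommand{\dimH}{\dim_{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

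\begin{document}
\title{Tangential dimensions without homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guido and Isola proved that, under a homogeneity assumption and a
compactness condition, the tangential dimensions of a metric space at a
point are the infimum and the supremum of the box dimensions of its
Gromov tangent sets. We show that in every metric space the homogeneity
assumption can be dropped outside a $\sigma$-porous set, and that for the
lower dimension the compactness condition can be dropped too. Finite
extrema are attained, and box dimension may be replaced by Hausdorff
dimension. Under the compactness condition there are extremal tangent sets
with locally finite, resp.\ positive, Hausdorff measure in the critical
dimension. As an application, a complete metric space of finite Hausdorff
dimension $s$ has, at a generic point, a proper tangent set of box
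dimension at most $s$.
\end{abstract}

\maketitle

\section{Introduction.}

The size of a metric space near a point can be measured in two ways. One
may count how many small balls are needed to cover a larger one, and then
shrink both; or one may first magnify the space until a limit appears, and
then compute the dimension of the limit. The first procedure gives the
lower and upper tangential dimensions $\subc_X(x)$, $\supc_X(x)$ of Guido
and Isola \cite{GI}. The second gives the dimensions of the members of the
family $\ct_xX$ of Gromov tangent sets. The main result of \cite{GI},
Theorem 4.8, says that $\subc_X(x)$ and $\supc_X(x)$ are the infimum and
the supremum of the box dimensions of the tangent sets. It has two
hypotheses: the magnifications at $x$ form a precompact family, and all
balls of a given radius near $x$ have comparable covering numbers. The
second is a strong requirement, but an example in \cite{GI} shows that it
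cannot simply be deleted.

The purpose of this paper is to show that the points where such examples
occur are always exceptional. Let $X$ be any metric space, and write
$\dimH$ and $\supd$ for Hausdorff and upper box dimension. We prove
(Theorem \ref{main}) that, for $x$ outside a $\sigma$-porous set,
\begin{equation}\label{formulas}
\begin{aligned}
\subc_X(x)&=\min_{T\in\ct_xX}\dimH T=\min_{T\in\ct_xX}\supd(T),\\
\supc_X(x)&=\max_{T\in\ct_xX}\dimH T=\max_{T\in\ct_xX}\supd(T),
\end{aligned}
\end{equation}
each line being valid as soon as its left-hand side is finite. The
exceptional set is meagre, is null for every doubling measure, and contains
no point satisfying the homogeneity assumption of \cite{GI}, so the theorem
of Guido and Isola is a special case. If $\supc_X(x)<\infty$, the minimum
is attained by a tangent set whose balls all have finite
$\subc_X(x)$-dimensional upper Minkowski content, and the maximum by one of
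positive $\supc_X(x)$-dimensional Hausdorff measure.

No doubling or compactness is assumed in the first line of
\eqref{formulas}, and the existence of a proper tangent set is part of the
conclusion. In this way we find that a complete metric space of finite
Hausdorff dimension has proper tangent sets at a residual set of points
(Corollary \ref{existence}).

For a concrete case, divide the unit square into two columns and three
rows, keep the top and bottom rectangles on the left and the middle one on
the right, and iterate. No point of the resulting self-affine carpet
satisfies the assumption of \cite{GI}. At a generic point, however,
\eqref{formulas} holds, with
$$
\subc=1<\supc=1+\frac{\log 2}{\log 3},
$$
see Remark \ref{carpet}.

The closest results obtained after \cite{GI} concern compact subsets of
$\br^n$ and their microsets, which are bounded pieces of limits of
magnifications with freely moving centres. By work of Furstenberg \cite{Fu}
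and K\"aenm\"aki, Ojala and Rossi \cite{KOR}, the largest Hausdorff
dimension of a microset is the Assouad dimension, and some microset has
positive measure in that dimension \cite[Section 5.1]{Fr2}, \cite{KR}.
Fraser, Howroyd, K\"aenm\"aki and Yu \cite{FHKY} found a microset whose box
dimension is the lower dimension, and Balka, Orgov\'anyi and Rutar
\cite{BOR} found one with finite packing premeasure in that dimension. These
two results control one ball of a limit, in a doubling ambient space. Here
we need to control a whole, possibly unbounded, tangent set, in a space
which need not be doubling; Theorem \ref{small} and Proposition
\ref{critical} $(i)$ are the new steps which do this. Tangents at a fixed
point were studied by K\"aenm\"aki and Rutar \cite{KR}, who proved that for
self-embeddable sets they attain the Assouad dimension at a dense set of
points. Theorem \ref{generic} extends this to spaces with no invariance,
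and to the lower dimension. Our passage from moving to fixed centres
refines Le Donne's metric version \cite{LD} of a principle of Preiss
\cite{Pr}.

\section{Tangent sets with a moving base point}

We write $B(y,r)$ and $\B(y,r)$ for open and closed balls, with the space as
a subscript when needed. A space is proper if its closed balls are compact.
A set is $\rho$-separated if its points have mutual distances at least
$\rho$, and $N(E,\rho)$ is the supremum of the cardinalities of the finite
$\rho$-separated subsets of $E$. If $n(\rho,E)$ is the least number of open
balls of radius $\rho$ which cover $E$, then
\begin{equation}\label{nN}
N(E,2\rho)\le n(\rho,E)\le N(E,\rho).
\end{equation}
The Hausdorff measure $\ch^s$ is defined by the sums
$\sum(\operatorname{diam}E_i)^s$.

Given pointed spaces $(Y,y)$ and $(Z,z)$, consider the numbers $\eta>0$ for
which the two metrics extend to a metric on $Y\sqcup Z$ such that
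$d(y,z)<\eta$, and every point of $\B_Y(y,1/\eta)$ or of $\B_Z(z,1/\eta)$ is
at distance less than $\eta$ from the other space. Their infimum, truncated
at $1/2$, is the pointed Gromov--Hausdorff distance $D((Y,y),(Z,z))$.
Convergence always refers to $D$, and limits are always required to be
proper. We denote by $Y_{y,r}$ the space $(Y,d/r)$ with base point $y$. The
following facts are standard, cf.\ \cite{Gr,BBI,He}.

\begin{itemize}
\item[(F1)] $D$ satisfies the triangle inequality, and
$D(Y_{y,r},Y_{z,r})\le d(y,z)/r$. Every proper pointed space is a limit of
finite spaces with rational distances. Finite pointed spaces of bounded
cardinality and diameter form a totally bounded family.
\item[(F2)] (Gromov's compactness theorem.) If
$\limsup_nN(B_{Y_n}(y_n,R),\rho)<\infty$ for all $R,\rho>0$, then a
subsequence of $(Y_n,y_n)$ has a proper limit.
\item[(F3)] Given $(T,p)$, $q\in T$ and $a,\eta>0$, there is $\eta'>0$ with
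this property: if $D((Y,y),(T,p))<\eta'$, then $D(Y_{z,a},T_{q,a})<\eta$ for
some $z\in Y$ with $d(y,z)\le d(p,q)+1$.
\item[(F4)] If $(Y_n,y_n)\to(T,p)$, $R<R'$ and $\rho>\rho'$, then
\begin{align*}
N(B_T(p,R),\rho)&\le\liminf_nN(B_{Y_n}(y_n,R'),\rho'),\\
\limsup_nN(B_{Y_n}(y_n,R),\rho)&\le N(B_T(p,R'),\rho').
\end{align*}
\end{itemize}

From now on $X$ is an arbitrary metric space and $x\in X$.

\begin{dfn}
A sequence $(y_n,r_n)$ in $X\times(0,\infty)$ is \emph{conical} at $x$ if
$r_n\to0$ and $\sup_nd(x,y_n)/r_n<\infty$. A proper pointed space $T$ is
\begin{itemize}
\item[$(i)$] a \emph{tangent set} at $x$ if $X_{x,r_n}\to T$ for some
$r_n\to0$;
\item[$(ii)$] a \emph{conical tangent set} at $x$ if for every $\eta>0$ there
is a conical sequence at $x$ with $D(X_{y_n,r_n},T)<\eta$ for all $n$;
\item[$(iii)$] a \emph{weak tangent set} at $x$ if $X_{y_n,r_n}\to T$ for
some $y_n\to x$, $r_n\to0$.
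\end{itemize}
The three families are denoted by $\ct_xX\subset\cc_xX\subset\cw_xX$.
\end{dfn}

In $(ii)$ the bound on $d(x,y_n)/r_n$ may depend on $\eta$. This is what
makes $\cc_xX$ closed.

\begin{prop}\label{invariance}
The family $\cc_xX$ is closed under limits. If $T\in\cc_xX$, then
$T_{q,a}\in\cc_xX$ for all $q\in T$ and $a>0$.
\end{prop}

\begin{proof}
The first statement follows from the triangle inequality. For the second,
let $p$ be the base point of $T$, fix $\eta$, and take a conical sequence
with $D(X_{y_n,r_n},T)<\eta'$, where $\eta'$ is given by (F3). We obtain
points $z_n$ with $d(y_n,z_n)\le(d(p,q)+1)r_n$ and
$D(X_{z_n,ar_n},T_{q,a})<\eta$. The sequence $(z_n,ar_n)$ is conical.
\end{proof}

\begin{dfn}
The point $x$ is \emph{balanced} if $\ct_xX=\cc_xX$, and \emph{saturated}
if $\ct_xX=\cw_xX$.
\end{dfn}

A set $A\subset X$ is porous at $x$ if there are $\kappa>0$ and points
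$y_n\to x$, $y_n\ne x$, with $B(y_n,\kappa d(x,y_n))\cap A=\emptyset$. It is
porous if it is porous at each of its points, and $\sigma$-porous if it is a
countable union of porous sets. A $\sigma$-porous set is meagre, and by the
Lebesgue density theorem it is null for every doubling measure on $X$.

\begin{thm}\label{porous}
The points of $X$ which are not balanced form a $\sigma$-porous set. Those
which are not saturated form a meagre set.
\end{thm}

\begin{proof}
For $k,m\in\bn$ and a finite pointed space $F$ with rational distances, put
$$
A(F,k,m)=\{z\in X: D(X_{z,r},F)\ge 3/k\ \text{ for all } r<1/m\}.
$$
These sets are countably many, and they are closed by (F1).

Suppose $T\in\cw_xX\setminus\ct_xX$. There are $k,m$ such that
$D(X_{x,r},T)\ge4/k$ for all $r<1/m$. Choose $F$ with $D(F,T)<1/k$; then $x$
belongs to $A=A(F,k,m)$. On the other hand, if $r<1/m$ and
$D(X_{y,r},T)<1/k$, then $D(X_{z,r},F)<3/k$ for all $z\in B(y,r/k)$, so that
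$$
B(y,r/k)\cap A=\emptyset .
$$
There are such pairs $(y,r)$ with $y$ arbitrarily close to $x$. Hence $x$
lies in the boundary of $A$, which is nowhere dense. If moreover
$T\in\cc_xX$, there is a conical sequence of such pairs, and $A$ is porous
at $x$. The points of $A$ at which $A$ is porous form a porous set.
\end{proof}

\begin{rmk}
Le Donne \cite[Theorem 1.1]{LD} proved that, if $X$ carries a doubling
measure, then $\ct_xX$ is invariant under change of base point almost
everywhere. The countable decomposition above follows his proof, with
porosity in place of density points, as in Dolzhenko's work on cluster sets
\cite{Do}. For us it is essential that Theorem \ref{porous} applies at
points where no tangent set is yet known to exist.
\end{rmk}

\section{Extremal limits of magnifications}

For $\la>0$ set
$$
\subN(\la)=\liminf_{r\to0}N(B(x,r),\la r),\qquad
\supN(\la)=\limsup_{r\to0}N(B(x,r),\la r).
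$$
By \eqref{nN} and \cite[Proposition 3.2]{GI}, the tangential dimensions are
$$
\subc_X(x)=\liminf_{\la\to0}\frac{\log\subN(\la)}{\log1/\la},\qquad
\supc_X(x)=\limsup_{\la\to0}\frac{\log\supN(\la)}{\log1/\la},
$$
and the compactness condition of \cite{GI} reads
\begin{equation}\label{cpt}
\supN(\la)<\infty\quad\text{for all }\la>0.
\end{equation}
As in \cite{GI}, the upper box dimension of a proper space $(T,p)$ involves
all its balls:
$$
\supd(T)=\sup_{R>0}\ \limsup_{\rho\to0}\frac{\log N(B(p,R),\rho)}{\log1/\rho}.
$$
The lower box dimension $\subd(T)$ is defined with $\liminf$, and
$\dimH T\le\subd(T)\le\supd(T)$.

\subsection{Limits of small dimension without compactness}

Fix $s\in[0,\infty)$, and for $k\ge1$ put
$$
t_k=s+\frac1k,\qquad c_k=2^{-(t_k+1)k(k+1)},\qquad
C_k=2\Big(\frac{2}{c_1\cdots c_{k-1}}\Big)^{t_k}.
$$
Given an integer $K\ge2$, we call a pointed space $(Y,y)$ \emph{$K$-thin} if
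$$
N(B(y,2^{k-3}),\theta)\le C_k\,\theta^{-t_k}
\qquad\text{for }2\le k\le K,\quad 1/K\le\theta\le1 .
$$
The exponent improves as the ball grows, and $C_k$ does not depend on $K$.

\begin{lem}\label{thinlimit}
If $Y_K$ is $K$-thin for all large $K$, then a subsequence of $(Y_K)$
converges to a proper space $T$ with $\supd(T)\le s$.
\end{lem}

\begin{proof}
A limit $(T,p)$ exists by (F2). Given $R$, by (F4) we have
$N(B_T(p,R),2\theta)\le C_k\theta^{-t_k}$ for all $\theta\le1$ and all
$k\ge2$ with $2^{k-3}>R$. So $B_T(p,R)$ has upper box dimension at most
$t_k$ for all large $k$.
\end{proof}

We now look for thin magnifications inside a ball whose size is known at one
scale only. We use the relation $\prec$ and the normalized packing sums
$P^t_\eps$ defined in the Appendix.

\begin{lem}\label{chain}
For every $K\ge2$ there is $\la_K\in(0,1)$, depending only on $s$ and $K$,
with the following property. If $B$ is a ball of radius $r$ in $X$,
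$\la\le\la_K$, and $N(B,\la r)\le\la^{-t_{K+1}}$, then $X_{y,\rho}$ is
$K$-thin for some $y\in B$ and $\rho\in[\la r,r]$.
\end{lem}

\begin{proof}
Let $\eps=\la r$. Lemma \ref{packing} $(i)$ gives a ball $B_K\prec B$ with
$P^{t_K}_\eps(B_K)\le2$, whose radius satisfies
$r_K\ge r\la^{t_{K+1}/t_K}$. Since $t_{K+1}<t_K$, we can choose $\la_K$ so
small that this forces
\begin{equation}\label{room}
c_1\cdots c_{K-1}\,r_K\ge2K\eps .
\end{equation}
Apply Lemma \ref{packing} $(ii)$ successively for $k=K-1,\dots,1$, with
$\tau=t_{k+1}$ and $t=t_k$. We get balls $B_k$, of radii $r_k$, such that
$$
B_k\prec\tfrac12B_{k+1},\qquad P^{t_k}_\eps(B_k)\le2,\qquad
c_kr_{k+1}\le r_k\le r_{k+1}/2 .
$$
Each step is allowed, because by \eqref{room} all the radii are at least
$2K\eps$.

Write $B_1=B(y,\rho)$, and let $2\le k\le K$ and $1/K\le\theta\le1$. Then
$y\in\frac12B_k$ and $2^{k-1}\rho\le r_k\le\rho/(c_1\cdots c_{k-1})$. Take
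$n$ points of $B(y,2^{k-3}\rho)$ which are $\theta\rho$-separated. The balls
of radius $\theta\rho/2\ge\eps$ centred at them are disjoint, and they are
$\prec B_k$ because $r_k/2+2^{k-3}\rho+\theta\rho/2\le r_k$. Therefore
$n(\theta\rho/2)^{t_k}\le2r_k^{t_k}$, which gives
$n\le C_k\theta^{-t_k}$.
\end{proof}

\begin{thm}\label{small}
At every point $x$ with $\subc_X(x)<\infty$ there is $T\in\cc_xX$ such that
$\supd(T)\le\subc_X(x)$.
\end{thm}

\begin{proof}
Take $s=\subc_X(x)$ and fix $K\ge6$. There are $\la\le\la_K$ and $r_n\to0$
with $N(B(x,r_n),\la r_n)\le\la^{-t_{K+1}}$. Lemma \ref{chain} gives
$K$-thin spaces $Y_{K,n}=X_{y_n,\rho_n}$. The sequence $(y_n,\rho_n)$ is
conical, since $\rho_n\le r_n$ and $d(x,y_n)<r_n\le\rho_n/\la$.

In the ball of radius $2^{K-3}>K$ about the base point of $Y_{K,n}$, choose a
maximal $1/K$-separated set containing the base point. This finite space has
$D$-distance at most $1/K$ from $Y_{K,n}$, and its cardinality and diameter
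are bounded independently of $n$. By (F1), after passing to a subsequence
and renumbering, we may assume that $D(Y_{K,n},Y_{K,1})\le3/K$ for all $n$.

Now let $K$ vary. By Lemma \ref{thinlimit}, a subsequence of $(Y_{K,1})_K$
converges to some $T$ with $\supd(T)\le s$. Along it
$\sup_nD(Y_{K,n},T)\to0$, so $T\in\cc_xX$.
\end{proof}

\subsection{Estimates at the critical exponent}

The constants $C_k$ are unbounded, so Theorem \ref{small} gives no bound on
the $s$-dimensional measure of $T$. Such a bound can be obtained for spaces
which satisfy a doubling estimate
\begin{equation}\label{doubling}
N(B(q,R),\rho)\le A\,(R/\rho)^{M-1}\qquad\text{for all $q$ and }0<\rho\le R,
\end{equation}
where $A,M\ge1$.

\begin{prop}\label{critical}
Let $\cy$ be a family of metric spaces satisfying \eqref{doubling} with the
same $A,M$, and let $s\ge0$. Assume that for every $\tau>s$ there are
arbitrarily small $\eps$ such that $N(B_Y(o,1),\eps)\le\eps^{-\tau}$ for some
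$Y\in\cy$ and $o\in Y$. Then each of the following properties holds for some
limit $(T,p)$ of spaces $Y_{y,r}$, with $Y\in\cy$, $y\in Y$ and $r\to0$.
\begin{itemize}
\item[$(i)$] There is $C$ such that
\begin{equation}\label{mink}
N(B(p,R),\rho)\le CR^M\rho^{-s}\qquad\text{for all }0<\rho\le1\le R.
\end{equation}
In particular $\ch^s$ is finite on every ball of $T$.
\item[$(ii)$] For all pairwise disjoint balls $B(q_i,r_i)$ with
$d(p,q_i)+r_i\le1$,
\begin{equation}\label{pack}
\sum_ir_i^s\le1 .
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Fix an integer $K\ge2$, and put $t=s+1/K$, $\tau=s+1/(2K)$. Take $Y$, $o$ and
$\eps$ as in the hypothesis, with $\eps$ small in terms of $K$, $s$ and $M$.

$(i)$. Let $Z$ be a maximal $\eps$-separated subset of $B(o,1)$, and set
$$
\varphi(y,r)=r^{-t}\sum_{z\in Z}\Big(1+\frac{d(y,z)}{r}\Big)^{-M}.
$$
Start from the pair $(o,1/(4K))$. As long as it is possible, replace the
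current pair $(y,r)$ by a pair $(y',r')$ such that
\begin{equation}\label{move}
d(y,y')<Kr,\qquad \eps\le r'\le r/2,\qquad \varphi(y',r')\le\varphi(y,r).
\end{equation}
The process stops, because the radii at least halve and stay at least
$\eps$. Let $(y,r)$ be the last pair. The total displacement is less than
$1/2$, so some point of $Z$ lies within $\eps\le r$ of $y$. Hence
$$
2^{-M}r^{-t}\le\varphi(y,r)\le\varphi(o,1/(4K))\le(4K)^t\eps^{-\tau}.
$$
As $\tau<t$, it follows that $r\ge K\eps$ if $\eps$ is small enough.

Let $1\le R\le K$ and $1/K\le\theta\le1/2$, and let
$y_1,\dots,y_n\in B(y,Rr)$ be $\theta r$-separated. We claim that, with
$A_1=2\cdot6^MA$,
\begin{equation}\label{kernel}
\sum_{i=1}^n\Big(1+\frac{d(y_i,z)}{\theta r}\Big)^{-M}
\le A_1R^M\Big(1+\frac{d(y,z)}r\Big)^{-M}\qquad\text{for all }z\in Y.
\end{equation}
Suppose first that $d(y,z)\le2Rr$. The right-hand side is then at least
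$3^{-M}A_1=2^{M+1}A$. Splitting into dyadic annuli about $z$ and using
\eqref{doubling}, we bound the left-hand side by
$A+\sum_{j\ge1}A2^{j(M-1)}2^{-(j-1)M}\le2^{M+1}A$. Suppose next that
$\ell=d(y,z)>2Rr$. Then $d(y_i,z)\ge\ell/2$ for all $i$, and
$n\le A(R/\theta)^M$. So the left-hand side is at most
$A(2Rr/\ell)^M\le A(4R)^M(1+\ell/r)^{-M}$. This proves \eqref{kernel}.

Each pair $(y_i,\theta r)$ satisfies the first two conditions in
\eqref{move}, hence violates the third. Summing \eqref{kernel} over $Z$ gives
$$
n(\theta r)^t\varphi(y,r)\le\sum_{i=1}^n(\theta r)^t\varphi(y_i,\theta r)
\le A_1R^Mr^t\varphi(y,r),
$$
that is, $n\le A_1R^M\theta^{-s-1/K}$. As $K\to\infty$, a subsequence of the
spaces $Y_{y,r}$ converges, by \eqref{doubling} and (F2). By (F4), the limit
satisfies \eqref{mink} with $C=2^{M+s}A_1$.

$(ii)$. Lemma \ref{packing} $(i)$, applied to $B(o,1/K)$, gives a ball
$B(y,r)$ with $P^t_\eps(B(y,r))\le1+1/K$ and
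$1/K\ge r\ge\eps^{\tau/t}/K\ge K\eps$. Let $(T,p)$ be the limit of a
subsequence of the spaces $Y_{y,r}$, as $K\to\infty$. It suffices to prove
\eqref{pack} for finite families. Fix $0<\gamma<\min r_i$. For large $K$ in
the subsequence, glue $Y_{y,r}$ to $T$ as in the definition of $D$, with
$\eta\le\gamma/2$, and choose $z_i\in Y_{y,r}$ with $d(z_i,q_i)<\eta$. In
$Y_{y,r}$ we have $B(z_i,r_i-\gamma)\prec B(y,1)$. These balls are disjoint,
since a point common to two of them would be $\eta$-close to a point common
to two of the $B(q_i,r_i)$. For large $K$ their radii exceed
$1/K\ge\eps/r$, so $\sum(r_i-\gamma)^{s+1/K}\le1+1/K$. Let $K\to\infty$ and
then $\gamma\to0$.
\end{proof}

\begin{prop}\label{large}
Let $\tau_K>0$ and $\tau_K\to s>0$. For each $K\ge2$ let $B(x_K,r_K)$ be a
ball in a metric space $Y_K$, such that
$$
N(B(x_K,r_K),\mu_Kr_K)>(2K/\mu_K)^{\tau_K}\quad\text{for some }\mu_K\in(0,1).
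$$
Then there are $y_K\in B(x_K,2r_K)$ and $\rho_K\le r_K$ such that every limit
point $(T,p)$ of the spaces $(Y_K)_{y_K,\rho_K}$ satisfies
\begin{equation}\label{cover}
\sum_ia_i^s\ge1\quad\text{whenever}\quad\B(p,1)\subset\bigcup_iB(q_i,a_i).
\end{equation}
In particular $\ch^s(\B(p,1))\ge1$.
\end{prop}

\begin{proof}
Take $y_K,\rho_K$ from Lemma \ref{covering}. Since $T$ is proper, we may
assume that the cover is finite, and it then covers $\B(p,1+\gamma)$ for all
small $\gamma>0$. For large $K$ in the convergent subsequence, approximate
the $q_i$ by points $z_i$ as in the previous proof. The balls
$B(z_i,a_i+\gamma)$ cover the unit ball about the base point of
$(Y_K)_{y_K,\rho_K}$, and their radii exceed $1/K$. So
$\sum(a_i+\gamma)^{\tau_K}\ge1-1/K$. Let $K\to\infty$ and then $\gamma\to0$.
\end{proof}

\begin{rmk}
Proposition \ref{large} is a metric form of a known Euclidean result
\cite{Fu,KOR,KR}; the use of Hausdorff content to pass to the limit comes
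from \cite{KR}. Proposition \ref{critical} $(ii)$, applied to the dilations
of a compact subset of $\br^n$ of lower dimension $s$, gives the theorem of
\cite{BOR}, and replaces the bound $257^s$ found there for the packing
premeasure by $a^s$, for any $a>2$. The selection \eqref{move} is in the
spirit of Zalcman's rescaling lemma \cite{Za}. We do not claim that one
space satisfies both \eqref{mink} and \eqref{pack}.
\end{rmk}

\section{Dimensions of tangent sets}

\subsection{The formulas for the tangential dimensions}

\begin{dfn}
The point $x$ is \emph{homogeneous} if there are $c_0\ge1$ and $a>0$ such
that
\begin{equation}\label{hom}
N(B(y,r),c_0\rho)\le c_0\,N(B(z,c_0r),\rho)
\end{equation}
for all $y,z\in B(x,a)$, $0<r\le a$ and $\rho>0$.
\end{dfn}

Assumption 4.1 of \cite{GI} amounts to
$n(\rho,B(y,r))\le c\,n(\rho,B(z,r))$ in the same range. By \eqref{nN} it
implies \eqref{hom}. For pointed spaces we write $(S,q)\le_c(T,p)$ if
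$$
N(B_S(q,R),c\rho)\le c\,N(B_T(p,cR),\rho)\qquad\text{for all }R,\rho>0 .
$$

\begin{lem}\label{compare}
Let $x$ be balanced or homogeneous. There is $c\ge1$ such that:
\begin{itemize}
\item[$(i)$] Every $S\in\cc_xX$ has a companion $T\in\ct_xX$, with
$S\le_cT$ and $T\le_cS$.
\item[$(ii)$] If $x$ is homogeneous, $(T,q)\le_c(T,q')$ for all $T\in\ct_xX$
and $q,q'\in T$.
\item[$(iii)$] For all $S\in\cc_xX$, $q\in S$ and $R,\la>0$,
\begin{equation}\label{uniform}
c^{-1}\subN(4c^2\la)\le N(B_S(q,R),\la R)\le c\,\supN(\la/(4c^2)).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $x$ is homogeneous, and put $c=4c_0$. If $y_n,z_n\to x$,
$r_n\to0$, and $X_{y_n,r_n}\to(S,q)$, $X_{z_n,r_n}\to(T,p)$, then (F4) and
\eqref{hom} give
\begin{align*}
N(B_S(q,R),c\rho)&\le\liminf_nN(B(y_n,2Rr_n),2c_0\rho r_n)\\
&\le c_0\limsup_nN(B(z_n,2c_0Rr_n),2\rho r_n)\le c_0N(B_T(p,cR),\rho).
\end{align*}
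Together with (F3), this proves $(ii)$. Any $S\in\cc_xX$ is a limit of spaces
$X_{y_n,r_n}$ with $y_n\to x$, $r_n\to0$. As $S$ is proper, \eqref{hom} and
(F4) show that $X_{x,r_n}$ satisfies the hypothesis of (F2). By the estimate
above, any of its limit points is a companion of $S$. If $x$ is balanced,
$S$ is its own companion. This proves $(i)$.

For $(T,p)\in\ct_xX$, (F4) gives
$\subN(4\la)\le N(B_T(p,R),\la R)\le\supN(\la/4)$ for all $R,\la>0$. By
Proposition \ref{invariance}, $(S,q)\in\cc_xX$ for every $q\in S$. Comparing
$(S,q)$ with its companion we get $(iii)$.
\end{proof}

\begin{lem}\label{transfer}
Let $x$ be homogeneous, let $S\in\cc_xX$ satisfy \eqref{cover} with $s>0$,
and let its companion $T$ satisfy \eqref{doubling}. Then $\ch^s(T)>0$.
\end{lem}

\begin{proof}
In $T$, a ball of radius $2R$ is covered by at most $A(2c)^{M-1}$ balls of
radius $R/c$, and $N(E,\rho/c)\le Ac^{M-1}N(E,\rho)$ for every set $E$. So
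Lemma \ref{compare} $(ii)$ yields a constant $b$ such that
\begin{equation}\label{b}
N(B(q,2R),\rho)\le b\,N(B(q',R),\rho)\qquad\text{for all }q,q'\in T,\ R,\rho>0.
\end{equation}
By \eqref{cover} and \eqref{nN}, the ball of radius $2$ about the base point
of $S$ contains at least $\rho^{-s}$ points which are $\rho$-separated.
Hence, with $L=2c$, we have $N(B_T(p,L),\rho)\ge c^{-1-s}\rho^{-s}$ for all
$\rho>0$.

Cover $\B_T(p,L)$ by finitely many balls $B(q_i,a_i)$ with $a_i\le L$. Put
$\rho=\min a_i$, $f=N(B(p,2L),\rho)$ and $n_i=N(B(p,L),2a_i)$. The ball
$B(p,2L)$ contains $n_i$ balls of radius $a_i/2$ at mutual distances at least
$\rho$. By \eqref{b}, $f\ge n_ib^{-1}N(B(q_i,a_i),\rho)$. Using \eqref{b}
once more,
$$
f\le b\,N(B(p,L),\rho)\le b\sum_iN(B(q_i,a_i),\rho)
\le b^2f\sum_i\frac1{n_i}\le b^2c^{1+s}2^sf\sum_ia_i^s .
$$
Thus $\sum a_i^s$ is bounded below by a positive constant. Since $\B_T(p,L)$
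is compact, it has positive $\ch^s$ measure.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a metric space, and let $x\in X$ be balanced or homogeneous. This
is the case for all $x$ outside a $\sigma$-porous set.
\begin{itemize}
\item[$(i)$] With the convention $\inf\emptyset=\infty$,
$$
\subc_X(x)=\inf_{T\in\ct_xX}\dimH T=\inf_{T\in\ct_xX}\supd(T).
$$
If $\subc_X(x)<\infty$, there is $T\in\ct_xX$ with
$\dimH T=\supd(T)=\subc_X(x)$.
\item[$(ii)$] Condition \eqref{cpt} holds if and only if
$\supc_X(x)<\infty$, and in that case
$$
\supc_X(x)=\max_{T\in\ct_xX}\dimH T=\max_{T\in\ct_xX}\supd(T).
$$
\item[$(iii)$] Assume \eqref{cpt}. For $s=\subc_X(x)$, some tangent set
satisfies \eqref{mink} with suitable $C,M$, so that $\ch^s$ is finite on all
its balls. For $s=\supc_X(x)$, some tangent set has positive $\ch^s$ measure.
\item[$(iv)$] Assume \eqref{cpt}, and let $x$ be balanced. Then some tangent
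set satisfies \eqref{pack} with $s=\subc_X(x)$, and some tangent set
satisfies \eqref{cover} with $s=\supc_X(x)$.
\end{itemize}
\end{thm}

\begin{proof}
The assertion about the exceptional set is contained in Theorem
\ref{porous}.

$(i)$. Let $T\in\ct_xX$. By \eqref{uniform} and Lemma \ref{cantor},
$$
\dimH T\ge\frac{\log\big(c^{-1}\subN(4c^2\la)\big)}{\log(8/\la)}
\qquad\text{for all }\la\in(0,1).
$$
Letting $\la\to0$ we get $\supd(T)\ge\dimH T\ge\subc_X(x)$. This settles the
case $\subc_X(x)=\infty$. Otherwise Theorem \ref{small} gives $S\in\cc_xX$
with $\supd(S)\le\subc_X(x)$, and its companion has the same upper box
dimension.

$(ii)$--$(iv)$. If $\supc_X(x)<\infty$, then $\supN(\la)$ is finite for small
$\la$, and hence for all $\la$. Conversely, assume \eqref{cpt}. By
\eqref{uniform}, every ball in a member of $\cc_xX$ is covered by at most
$c\,\supN(1/(8c^2))$ balls of half the radius. By iteration, the members of
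$\cc_xX$ satisfy \eqref{doubling} with common constants $A,M$.

Given $\la$, choose a sequence of radii which realizes $\subN(\la)$, and one
which realizes $\supN(\la)$. By (F2), suitable subsequences produce tangent
sets. Using (F4), and dilating these by the factors $2$ and $1/2$
respectively, we find $S_\la,S'_\la\in\ct_xX$ with
\begin{equation}\label{realize}
N(B_{S_\la}(p,1),4\la)\le\subN(\la),\qquad
N(B_{S'_\la}(p,1),\la/4)\ge\supN(\la).
\end{equation}
The second inequality and \eqref{doubling} give $\supc_X(x)\le M-1<\infty$.

By the first inequality in \eqref{realize}, Proposition \ref{critical}
applies with $\cy=\cc_xX$ and $s=\subc_X(x)$. The limits it provides belong
to $\cc_xX$ by Proposition \ref{invariance}. If $x$ is balanced they are
tangent sets. In either case \eqref{mink} passes to the companion, with a
different $C$. This proves the first halves of $(iii)$ and $(iv)$.

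Now let $s=\supc_X(x)$. By \eqref{uniform}, $\supd(T)\le s$ for every
$T\in\ct_xX$. So $(ii)$ will follow from the second half of $(iii)$. If
$s=0$, any tangent set satisfies \eqref{cover} and has positive $\ch^0$
measure. If $s>0$, take $\tau_K\in(0,s)$ with $\tau_K\to s$, and
$\mu_K\in(0,1)$ with $\supN(4\mu_K)>(2K/\mu_K)^{\tau_K}$. By \eqref{realize},
Proposition \ref{large} applies to the unit balls of the spaces
$S'_{4\mu_K}$. A limit point $S$ exists by \eqref{doubling} and (F2). It
satisfies \eqref{cover} and belongs to $\cc_xX$. If $x$ is balanced, $S$ is a
tangent set. If $x$ is homogeneous, its companion has positive $\ch^s$
measure by Lemma \ref{transfer}.
\end{proof}

\subsection{Generic points}

At saturated points the tangential dimensions can be identified. Consider
the triples $(y,r,\rho)$ with $y\in B(x,a)$ and $0<\rho<r<a$. The
\emph{local Assouad dimension} $\alpha(x)$ is the infimum of the $t\ge0$ for
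which there are $a,C>0$ with $N(B(y,r),\rho)\le C(r/\rho)^t$ for all these
triples. The \emph{local lower dimension} $\beta(x)$ is the supremum of the
$t\ge0$ for which there are $a,C>0$ with $N(B(y,r),\rho)\ge C(r/\rho)^t$ for
all of them. Clearly
$$
\beta(x)\le\subc_X(x)\le\supc_X(x)\le\alpha(x).
$$

\begin{thm}\label{generic}
Let $x$ be saturated, as is the case outside a meagre set.
\begin{itemize}
\item[$(i)$] We have $\subc_X(x)=\beta(x)$. If this number is finite, some
$T\in\ct_xX$ has $\dimH T=\supd(T)=\beta(x)$.
\item[$(ii)$] If $\alpha(x)<\infty$, then $\supc_X(x)=\alpha(x)$, and some
$(T,p)\in\ct_xX$ has $\ch^{\alpha(x)}(\B(p,1))\ge1$.
\end{itemize}
\end{thm}

\begin{proof}
A saturated point is balanced, so by Theorem \ref{main} it suffices to prove
the two equalities.

$(i)$. We may assume that $s=\beta(x)<\infty$. With the notation of Lemma
\ref{chain}, the estimate defining $\beta(x)$ fails for $t=t_{K+1}$, $a=1/K$
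and $C=\la_K^t$. This gives a ball $B$ of radius $r<1/K$, centred in
$B(x,1/K)$, and $\la\in(0,1)$, with $1\le N(B,\la r)<(\la_K/\la)^t$. Hence
$\la<\la_K$, and Lemma \ref{chain} applies to $B$. Letting $K\to\infty$ and
using Lemma \ref{thinlimit}, we obtain $T\in\cw_xX=\ct_xX$ with
$\supd(T)\le s$. By Theorem \ref{main} $(i)$, $\subc_X(x)\le s$.

$(ii)$. We may assume that $s=\alpha(x)>0$. Take $\tau_K\in(0,s)$ with
$\tau_K\to s$. The estimate defining $\alpha(x)$ fails for $t=\tau_K$,
$a=1/K$ and $C=(2K)^t$. This gives balls of $X$ as in Proposition
\ref{large}, with $x_K\to x$ and $r_K\to0$. Since $\alpha(x)<\infty$, the
spaces $X_{y_K,\rho_K}$ have a limit point $T$ by (F2). Then
$T\in\cw_xX=\ct_xX$ and $\dimH T\ge s$. By Theorem \ref{main} $(ii)$,
$\supc_X(x)\ge s$.
\end{proof}

\begin{cor}\label{existence}
Let $X$ be a complete metric space with $\dimH X<\infty$. At every point of
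a dense $G_\delta$ subset of $X$ there is a proper tangent set $T$ with
$\supd(T)\le\dimH X$.
\end{cor}

\begin{proof}
If the estimate defining $\beta(x)$ holds with $t,a,C$, Lemma \ref{cantor}
applied to $\B(x,a/2)$ gives $\dimH X\ge\log(C\la^{-t})/\log(8/\la)$ for all
$\la\in(0,1)$. So $\beta(x)\le\dimH X$ at every point. Now use Theorem
\ref{generic} $(i)$ and Baire's theorem.
\end{proof}

\begin{rmk}\label{carpet}
$(i)$ A compact set $X\subset\br^n$ is self-embeddable \cite{KR} if each of
its balls contains a bi-Lipschitz copy of $X$. Then $\alpha(x)$ is everywhere
the Assouad dimension of $X$, and Theorem \ref{generic} $(ii)$ gives the
tangents of \cite{KR}, of positive measure in that dimension, at a residual
set of points.

$(ii)$ The carpet of the Introduction has lower dimension $1$ and Assouad
dimension $1+\log2/\log3$, by \cite{Fr1,Ma}. Its three pieces are disjoint,
so every point has arbitrarily small neighbourhoods which are affine copies
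of the carpet. Hence $\beta(x)$ and $\alpha(x)$ take these two values
everywhere, and Theorem \ref{generic} gives the tangential dimensions stated
in the Introduction. The tangent sets at $(1,1/2)$ are half-lines, and those
at $(0,0)$ are products of a half-line with an unbounded middle-third Cantor
set. So $\supc$ takes different values at these two points, and, being
bi-Lipschitz invariant, it takes both values in every open set. As
\eqref{hom} forces $\supc$ to be constant near $x$, no point is homogeneous.
\end{rmk}

\subsection{Counterexamples}

We first show that, in contrast with the lower formula, the upper formula
needs the compactness condition.

\begin{prop}
There is a compact space $X$, all of whose points are saturated and
homogeneous, such that $\supc_X(x)=\infty$ for all $x$, while every tangent
set has box dimension $1$.
\end{prop}

\begin{proof}
Let $m_j=j$ if $j\ge4$ is a square, and $m_j=2$ otherwise. On
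$X=\prod_{j\ge1}\{1,\dots,m_j\}$, let two sequences have distance $2^{-j}$ if
they first differ at $j$. The isometry group is transitive, so all points are
saturated and homogeneous. If $j$ is a square, $x$ is one of $j$ points at
mutual distance $2^{-j}$. Hence \eqref{cpt} fails and $\supc_X(x)=\infty$.
For the same reason, by (F4), $X_{x,r_n}$ can have a proper limit as
$r_n\to0$ only if the distance from $\log_2(1/r_n)$ to the squares tends to
infinity. The limit is then a dilation of the space of $2$-adic numbers.
\end{proof}

Next, neither formula holds at all points, even under \eqref{cpt}, and the
exceptional set may have positive measure in the Hausdorff dimension of $X$.
The set $F_2$ below is a variant of examples in \cite[Section 4.2]{GI} and
\cite{KR}.

\begin{prop}
There are compact sets $X_1,X_2\subset\br^2$, each a countable union of
segments and each containing $I=\{0\}\times(0,1)$, such that for all
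$x\in I$
$$
\subc_{X_1}(x)=1<2=\inf_{T\in\ct_xX_1}\dimH T,\qquad
\sup_{T\in\ct_xX_2}\supd(T)=1<2=\supc_{X_2}(x).
$$
\end{prop}

\begin{proof}
We take $X_i=F_i\times[0,1]$, where $F_i\subset[0,1]$ is a countable compact
set containing $0$. The tangential dimensions at $x\in I$ exceed those of
$F_i$ at $0$ by $1$. The tangent sets at $x$ are isometric to products
$F'\times\br$, where $F'$ is a local Hausdorff limit of sets $e^{u_j}F_i$
with $u_j\to\infty$. Let $k(n)$, $n\ge1$, be a sequence of positive integers
which takes every value infinitely often.

Put $\Lambda_k=\frac1k\bz+[0,e^{-k}]$ and $J_n=[n^2,(n+1)^2)$. Let $E_n$ be a
finite $1/n$-dense subset of $\Lambda_{k(n)}\cap J_n$, and let
$F_1=\{0\}\cup\{e^{-u}:u\in\bigcup_nE_n\}$. If $k(n)=k\le n$ and
$r=e^{-n^2}$, then $F_1\cap[0,r)$ is covered by $k^2+1$ intervals of length
$e^{-k}r$. So $\subN(2e^{-k})\le k^2+1$ for all $k$, and $\subc_{F_1}(0)=0$.
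On the other hand, let $e^{u_j}F_1\to F'$. Passing to a subsequence, we may
assume that for a fixed $h\in\{0,3\}$ the interval $[u_j+h,u_j+h+2]$ lies in
a single $J_{n_j}$, and that $k(n_j)$ is constant or tends to infinity. In
the first case this interval contains a whole component of
$\Lambda_{k(n_j)}$, of fixed length, in which $E_{n_j}$ becomes dense. In the
second case $E_{n_j}$ becomes dense in the whole interval. Either way $F'$
contains a nondegenerate interval.

For the second example put
$$
F_2=\{0\}\cup\bigcup_{n\ge1}e^{-n^2}\big(1+G_{k(n)}\big),\qquad
G_k=[0,1/k]\cap e^{-k}\bz .
$$
If $k(n)=k$ and $r=3e^{-n^2}$, then $N(F_2\cap[0,r),e^{-k}r/3)\ge e^k/k$. So
$\supc_{F_2}(0)=1$. In a limit of dilations of $F_2$, at most one cluster
stays away from both $0$ and infinity. Along a subsequence its index $k(n)$
is constant or tends to infinity, so it converges to a finite set. Hence
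every $F'$ is finite.
\end{proof}

\section{Appendix}

This section contains three lemmas on balls in an arbitrary metric space
$Y$. The first two rest on one observation: a member of a nearly optimal
packing, or covering, cannot itself be much improved. They take the place of
the pigeonhole arguments on trees which go back to Furstenberg, cf.\
\cite[Lemma 2.4.4]{BP} and \cite{BOR}.

Balls are open, and come with a specified centre and radius. We write
$\frac12B(y,r)=B(y,r/2)$, and $B(z,\rho)\prec B(y,r)$ if
$d(y,z)+\rho\le r$. The relation $\prec$ is transitive and implies inclusion.
Let $B$ have radius $r\ge\eps>0$. An \emph{$\eps$-packing} of $B$ is a finite
family of pairwise disjoint balls $B_i\prec B$ with radii $r_i\ge\eps$. For
$t>0$ we set
$$
P^t_\eps(B)=\sup\sum_i(r_i/r)^t,
$$
the supremum being over all $\eps$-packings. The ball $B$ alone is such a
packing, and the centres of any such packing are $\eps$-separated. So
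$1\le P^t_\eps(B)\le N(B,\eps)$.

\begin{lem}\label{packing}
Let $B$ have radius $r\ge\eps$, with $N(B,\eps)<\infty$, and let $t,\eta>0$.
\begin{itemize}
\item[$(i)$] There is $B'\prec B$, of radius
$r'\ge\max\{\eps,\,rN(B,\eps)^{-1/t}\}$, with $P^t_\eps(B')\le1+\eta$.
\item[$(ii)$] If $r\ge2\eps$, $0<\tau<t$ and $P^\tau_\eps(B)\le2$, there is
$B'\prec\frac12B$, of radius $r'\ge\max\{\eps,\,2^{-(t+1)/(t-\tau)}r\}$, with
$P^t_\eps(B')\le2$.
\end{itemize}
\end{lem}

\begin{proof}
Put $W=r^tP^t_\eps(B)$, and choose an $\eps$-packing $\{B_i\}$ with
$\sum r_i^t\ge\max\{r^t,W-\eta\eps^t\}$; if $W=r^t$, take $B$ itself.
Replacing one ball $B_i$ by an $\eps$-packing of $B_i$ gives an
$\eps$-packing of $B$. Hence $r_i^t(P^t_\eps(B_i)-1)\le\eta\eps^t$, and
$P^t_\eps(B_i)\le1+\eta$ for every $i$. If $B'$ is a member of largest
radius $r'$, then $r^t\le N(B,\eps)(r')^t$. This proves $(i)$.

For $(ii)$, make the same construction in $\frac12B$, with $\eta=1$. The
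family obtained is also an $\eps$-packing of $B$, so
$$
(r/2)^t\le\sum_ir_i^t\le(r')^{t-\tau}\sum_ir_i^\tau\le2(r')^{t-\tau}r^\tau,
$$
which is the required bound on $r'$.
\end{proof}

\begin{lem}\label{covering}
Let $t>0$, $K\ge2$ and $\mu\in(0,1)$, and suppose that
$N(B(z,r),\mu r)>(2K/\mu)^t$. Then there are $y\in B(z,2r)$ and $\rho\le r$
such that every finite cover of $B(y,\rho)$ by balls of radii
$a_j\ge\rho/K$ satisfies $\sum_j(a_j/\rho)^t\ge1-1/K$.
\end{lem}

\begin{proof}
Put $\eps=\mu r/(2K)$. Let $W\le r^t$ be the infimum of $\sum r_i^t$ over the
finite covers of $B(z,r)$ by balls of radii $r_i\ge\eps$. Choose such a
cover with $\sum r_i^t\le\min\{r^t,W+\eps^t/K\}$, all of whose members meet
$B(z,r)$. It has at most $(r/\eps)^t=(2K/\mu)^t$ members, so one of them
contains two points at distance at least $\mu r$. Therefore a member
$B(y,\rho)$ of largest radius satisfies $K\eps=\mu r/2<\rho\le r$, and
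$d(z,y)<2r$. Any cover of $B(y,\rho)$ as in the statement may be substituted
for this member. Hence $\sum a_j^t\ge\rho^t-\eps^t/K\ge(1-1/K)\rho^t$.
\end{proof}

The last lemma is the well-known comparison between lower and Hausdorff
dimension, cf.\ \cite{Fr2}, in the form used above.

\begin{lem}\label{cantor}
Let $Y$ be complete, $\la\in(0,1)$ and $m>0$. If $N(B(q,R),\la R)\ge m$ for
all $q\in\B(p,R_0)$ and $R\le R_0$, then
$\dimH\B(p,R_0)\ge\log m/\log(8/\la)$.
\end{lem}

\begin{proof}
Rounding up, we may assume that $m$ is an integer, and that $m\ge2$. Given
$q,R$ as in the statement, choose $m$ points of $B(q,R/2)$ which are
$\la R/2$-separated. The closed balls of radius $\la R/8$ about them lie in
$\B(q,R)$ and are at least $\la R/4$ apart. Starting from $\B(p,R_0)$ and
iterating, we obtain at step $j$ a family of $m^j$ closed balls of radius
$R_j=(\la/8)^jR_0$, at least $2R_j$ apart. By completeness they define a
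Cantor set, which carries a probability measure giving mass $m^{-j}$ to each
ball of step $j$. A set with diameter in $[R_{j+1},R_j)$ meets at most one of
these balls, so its outer measure is at most $m^{-j}$. The mass distribution
principle concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BOR} R. Balka, V. Orgov\'anyi, A. Rutar, \emph{On the uniformity
and size of microsets}, arXiv:2412.20594.

\bibitem{BP} C. J. Bishop, Y. Peres, \emph{Fractals in probability and
analysis}, Cambridge University Press, 2017.

\bibitem{BBI} D. Burago, Yu. Burago, S. Ivanov, \emph{A course in metric
geometry}, American Mathematical Society, 2001.

\bibitem{Do} E. P. Dolzhenko, \emph{Boundary properties of arbitrary
functions}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{31} (1967), 3--14.

\bibitem{Fr1} J. M. Fraser, \emph{Assouad type dimensions and homogeneity of
fractals}, Trans. Amer. Math. Soc. \textbf{366} (2014), 6687--6733.

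\bibitem{Fr2} J. M. Fraser, \emph{Assouad dimension and fractal geometry},
Cambridge University Press, 2020.

\bibitem{FHKY} J. M. Fraser, D. C. Howroyd, A. K\"aenm\"aki, H. Yu, \emph{On
the Hausdorff dimension of microsets}, Proc. Amer. Math. Soc. \textbf{147}
(2019), 4921--4936.

\bibitem{Fu} H. Furstenberg, \emph{Ergodic fractal measures and dimension
conservation}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 405--422.

\bibitem{Gr} M. Gromov, \emph{Groups of polynomial growth and expanding
maps}, Publ. Math. IH\'ES \textbf{53} (1981), 53--78.

\bibitem{GI} D. Guido, T. Isola, \emph{Tangential dimensions I. Metric
spaces}, arXiv:math/0305091.

\bibitem{He} D. A. Herron, \emph{Gromov--Hausdorff distance for pointed
metric spaces}, J. Anal. \textbf{24} (2016), 1--38.

\bibitem{KOR} A. K\"aenm\"aki, T. Ojala, E. Rossi, \emph{Rigidity of
quasisymmetric mappings on self-affine carpets}, Int. Math. Res. Not. (2018),
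3769--3799.

\bibitem{KR} A. K\"aenm\"aki, A. Rutar, \emph{Tangents of invariant sets},
arXiv:2309.11971.

\bibitem{LD} E. Le Donne, \emph{Metric spaces with unique tangents}, Ann.
Acad. Sci. Fenn. Math. \textbf{36} (2011), 683--694.

\bibitem{Ma} J. M. Mackay, \emph{Assouad dimension of self-affine carpets},
Conform. Geom. Dyn. \textbf{15} (2011), 177--187.

\bibitem{Pr} D. Preiss, \emph{Geometry of measures in $\br^n$: distribution,
rectifiability, and densities}, Ann. of Math. \textbf{125} (1987), 537--643.

\bibitem{Za} L. Zalcman, \emph{A heuristic principle in complex function
theory}, Amer. Math. Monthly \textbf{82} (1975), 813--817.

\end{thebibliography}

\end{document}
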